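\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{coroll}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{Df}{Definition}
\newtheorem{Rmk}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\cd}{\operatorname{cd}}

\begin{document}

\begin{center}
{\large\textbf{Going down for Chow motives: a sharp inequality and a converse}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} De Clercq's going down theorem descends outer motivic summands from a field $E$ to a subfield $F$. It applies to geometrically split varieties satisfying the Rost nilpotence principle, under a rationality assumption on $E/F$. We prove a sharp inequality between the multiplicities over $E$ and over $F$ which holds for every field extension and contains this theorem. We then prove a converse: for function fields, and for all regular extensions if the characteristic of $F$ is not that of the coefficients, we determine exactly when a summand goes down. Both results concern local summands of arbitrary smooth projective geometrically integral varieties.

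\section*{Introduction}

We fix a field $F$ and a finite field $\FF$ of characteristic $p$. Varieties are smooth and projective, and motives are Chow motives with coefficients in $\FF$. A motive $N$ has a graded realization $H(N)$, given by \'etale homology modulo $p$, or by Hodge homology if $p=\car F$. The least and the greatest degree in which $H(N)$ is non-zero are the \emph{bottom} $b(N)$ and the \emph{top} $t(N)$. A direct summand $O$ of $N$ is \emph{upper} if $H_{b(N)}(O)\neq 0$, \emph{lower} if $H_{t(N)}(O)\neq 0$, and \emph{outer} if both hold. For geometrically split motives these are the usual notions, with degrees doubled.

We call $N$ \emph{local} if $H(N)\neq 0$ and every endomorphism of $N$ is either invertible or nilpotent on $H(N)$. When $p\neq\car F$, this just means that $H(N)\neq 0$ and that $\End(N)$ is a local ring. The indecomposable summands of a geometrically split variety satisfying the Rost nilpotence principle are local. The \emph{multiplicity} $m(N,M)$ is the greatest $r$ such that $N^r=N\oplus\dots\oplus N$ is a direct summand of $M$.

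Going down results originate in the work of Vishik on quadrics \cite[Theorem 4.15]{Vi} and of Karpenko \cite[Proposition 4.6]{Khyp}. The most general one known to us is due to De Clercq \cite[Theorem 1]{DC}, and was applied to exceptional groups in \cite{GPS}. Let $X$ be geometrically integral, geometrically split and satisfy the Rost nilpotence principle. Let $N$ be a summand of $M(X)$, let $M$ be a twisted summand of $M(Y)$, and let $E/F$ be an extension such that
\begin{equation}\tag{R}\label{R}
\text{every $E(X)$-rational cycle on $X\times Y$ is $F(X)$-rational.}
\end{equation}
The theorem says that if an indecomposable outer summand of $N_E$ occurs in $M_E$, then an outer summand of $N$ occurs in $M$. (In \cite{DC} the cycles in \eqref{R} are compared in the geometric Chow group. For us it is enough to compare their homology classes.) The later papers \cite{DQ}, \cite{DKQ}, \cite{DT} give criteria of another kind, which compare sums of upper or A-upper motives over whole families of extensions.

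Our first result removes \eqref{R}. For two motives $P,Q$ over the same field with $H(P)\neq0$, let $m^+(P,Q)$ be the greatest $r$ for which some composite $P^r\to Q\to P^r$ is the identity on $H_{b(P)}(P^r)$. Define $m^-(P,Q)$ in the same way with $t(P)$.

\begin{Thm}\label{main}
Let $X$ be a geometrically integral $F$-variety and $N$ a local twisted direct summand of $M(X)$. Let $M$ be a twisted direct summand of the motive of an $F$-variety $Y$, let $E/F$ be any field extension, and let $O$ be a local outer direct summand of $N_E$. Then the two integers
$$\delta^{\pm}=m^{\pm}(O_{E(X)},M_{E(X)})-m^{\pm}(N_{F(X)},M_{F(X)})$$
are non-negative, and
$$0\leq m(O,M_E)-m(N,M)\leq \delta^++\delta^-.$$
If \eqref{R} holds, then $\delta^+=\delta^-=0$.
\end{Thm}

The upper bound is attained for every value of $(\delta^+,\delta^-)$. If $N$ is the upper motive of a projective homogeneous variety $X$ of inner type, $\delta^+$ and $\delta^-$ count the Tate summands gained by $M$ between $F(X)$ and $E(X)$ in two given degrees. Both facts are shown in section \ref{homog}. The same tools extend De Clercq's statement, with no locality assumption, as follows.

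\begin{coroll}\label{cor1}
De Clercq's theorem holds for an arbitrary geometrically integral variety $X$ as soon as one of $X$ and $Y$ is geometrically split and satisfies the Rost nilpotence principle. If $p\neq\car F$, it holds for motives modulo homological equivalence for every geometrically integral $X$ and every $Y$.
\end{coroll}

Our second result gives a necessary and sufficient condition for going down.

\begin{Thm}\label{conv}
Assume either that $E=F(Z_0)$ for a geometrically integral variety $Z_0$, or that $p\neq \car F$ and $F$ is separably closed in $E$. Let $N$ be a local motive over $F$ and $O$ a local direct summand of $N_E$. The following are equivalent:
\begin{enumerate}
\item for every $F$-motive $M$, if $O$ is a summand of $M_E$ then $N$ is a summand of $M$;
\item $m(O,M_E)=m(N,M)$ for every $F$-motive $M$;
\item $O$ is outer in $N_E$, and $N$ is a summand of $N\otimes M(Z)$ for every geometrically integral $F$-variety $Z$ having a zero-cycle of degree prime to $p$ over $E$.
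\end{enumerate}
If $E=F(Z_0)$, it suffices to take $Z=Z_0$ in condition 3.
\end{Thm}

Thus the word ``outer'' cannot be weakened. Theorem \ref{green} describes what happens to the other summands over a function field: each has an upper and a lower lift to $F$, and it goes down exactly when the two lifts agree. Theorems \ref{conv} and \ref{green} are modelled on the Burry--Carlson--Puig theorem \cite{BC} and the Green correspondence \cite{Gr} for modular representations. Remark \ref{left} states the case which we do not settle.

\section{Chow motives and their realization}

We use the covariant conventions of \cite[\S\S63--65]{EKM}. Tate twists are written $N[i]$ and duals $N^{\dag}$, so that $M(Z)^{\dag}=M(Z)[-\dim Z]$ for $Z$ integral. The structure map and the diagonal of $Z$ give morphisms $\varepsilon_Z:M(Z)\to\FF$ and $\Delta_Z:M(Z)\to M(Z)\otimes M(Z)$. A zero-cycle on $Z$ with coefficients in $\FF$ is a morphism $z:\FF\to M(Z)$, and its degree is $\varepsilon_Z\circ z$. If $Z$ is integral with function field $K$ and generic point $\eta\in Z(K)$, then for all $F$-motives $P,Q$ the map
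\begin{equation}\label{gen}
\Hom(P\otimes M(Z),Q)\longrightarrow\Hom(P_K,Q_K),\qquad \tilde a\longmapsto \tilde a_K\circ(1\otimes\eta)
\end{equation}
is surjective. This is \cite[Corollary 57.11]{EKM} for twisted motives of varieties, and it passes to direct summands.

All the fields under consideration are embedded in a large algebraically closed field $\Omega$. If $p\neq\car F$, let $k=\FF$ and let $H_i(M(Z))$ be the dual of $H^i_{\text{\'et}}(Z_\Omega,\FF)$. If $p=\car F$, let $k=\Omega$, choose an embedding $\FF\subset k$, and let $H_i(M(Z))$ be the dual of the Hodge cohomology of $Z_\Omega$ in total degree $i$ (see \cite[\S3]{CR} for the action of correspondences). In both cases we get an $\FF$-linear tensor functor $H$ to finite-dimensional graded $k$-vector spaces, compatible with extension of scalars. The space $H(\FF[i])$ is a line in degree $2i$, and $H_i(N^\dag)$ is dual to $H_{-i}(N)$. Hence duality exchanges upper and lower summands. If $Z$ is geometrically integral, then
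\begin{equation}\label{H0}
H_i(M(Z))=0\ \text{ for } i<0,\qquad H_0(\varepsilon_Z):H_0(M(Z))\xrightarrow{\ \sim\ }k .
\end{equation}

Dividing the morphisms by the kernel of $H$ and taking the pseudo-abelian envelope gives the motives \emph{modulo homological equivalence}. Everything in sections 1 and 2 applies to them as well, with the same proofs.

\begin{Df}
Let $Z$ be a geometrically integral $F$-variety, $P,Q$ two $F$-motives and $K/F$ an extension. A morphism $a:P_K\to Q_K$ is \emph{$Z$-rational} if there is a morphism $\tilde a:P\otimes M(Z)\to Q$ over $F$ such that $H(a)$ is the restriction of $H(\tilde a)$ to $H(P)\otimes H_0(M(Z))=H(P)$.
\end{Df}

By \eqref{H0}, we then have $H(a)=H(\tilde a\circ(1\otimes z))$ for every zero-cycle $z$ of degree $1$ on $Z$ over any extension of $F$.

\begin{lemma}\label{spread}
Let $P,Q$ be $F$-motives and $a:P_E\to Q_E$ a morphism.
\begin{enumerate}
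\item If $E=F(Z)$ with $Z$ geometrically integral, then $a$ is $Z$-rational.
\item If $p\neq\car F$ and $F$ is separably closed in $E$, then $a$ is $Z$-rational for some geometrically integral $Z$ having a zero-cycle of degree prime to $p$ over $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from \eqref{gen}. For the second, we may assume $E/F$ finitely generated. By Gabber's theorem \cite[Theorem 2.1]{IT}, $E$ has a finite extension $E'$ of degree prime to $p$ which is the function field of a smooth projective variety $W$ over a finite extension $F'$ of $F$. Replacing $F'$ by the field of constants, we may assume $W$ geometrically integral over $F'$.

Let $L$ be the separable closure of $F$ in $F'$, and let $q$ be a power of the characteristic exponent with $F'^q\subset L$. The base change $V$ of $W$ along $F'\to L$, $x\mapsto x^q$, is a smooth projective geometrically integral $L$-variety with function field $L\cdot E'^q$. The extension $E'/L(V)$ is purely inseparable and $p\neq\car F$, so $a_{E'}$ is defined over $L(V)$. Regard $V$ as an $F$-variety. By \eqref{gen}, there is $a':P\otimes M(V)\to Q$ with $a'_{E'}\circ(1\otimes v)=a_{E'}$, where $v\in V(E')$ is the tautological point. Pushing forward to $E$ and dividing by $[E':E]$, we get
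$$a=a'_E\circ(1\otimes z)$$
for a zero-cycle $z$ of degree $1$ on $V\times_FE$. This scheme lies over $L\otimes_FE$, which is a field. Therefore $z$ has the same degree on each of the $n=[L:F]$ components of $V\times_F\Omega$. In particular $n$ is prime to $p$, and this degree is $1/n$.

Let $Z=R_{L/F}(V)$ be the Weil restriction, a geometrically integral $F$-variety. Let $\gamma:M(Z)\to M(V)$ be $1/n$ times the correspondence $Z\leftarrow Z_L\to V$. It maps a point of $Z_\Omega$ to a zero-cycle of degree $1/n$ on each component of $V\times_F\Omega$. By \eqref{H0} this cycle has the same realization as $z$. So $\tilde a=a'\circ(1\otimes\gamma)$ shows that $a$ is $Z$-rational.

Finally, let $E_p$ be a $p$-special closure of $E$: it is a union of finite extensions of $E$ of degree prime to $p$, and its own finite extensions have $p$-power degree. The algebra $L\otimes_FE_p$ is a product of finite extensions $K_i$ of $E_p$. The cycle $z$ shows that the $L$-variety $V$ has a zero-cycle of degree prime to $p$ over each $K_i$, hence a $K_i$-point. Thus $Z(E_p)=\prod V(K_i)$ is not empty, and $Z_E$ has a closed point of degree prime to $p$.
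\end{proof}

\section{Direct summands of arbitrary varieties}

\textbf{Local motives and multiplicities.} Let $P$ be local. If $f\in\End(P)$ is not invertible, then $H(1-f)$ is invertible, hence not nilpotent, and so $1-f$ is invertible. Thus $\End(P)$ is a local ring. We write $\chi_P:\End(P)\to D(P)$ for the projection onto its residue division ring. Conversely, if $p\neq\car F$, $H(P)\neq0$ and $\End(P)$ is a local ring, then $P$ is local, since the radical of the finite ring $H(\End(P))$ is nilpotent. The dual of a local motive is local. A local summand of a finite direct sum is a summand of one of the terms.

\begin{Df}
A motive $N$ is \emph{tame} if for every extension $K$ of its base field the homomorphism $\End(N_K)\to\End_k(H(N))$ has a finite image and a kernel consisting of nilpotent elements.
\end{Df}

Tameness passes to summands, twists, duals and extensions of scalars. The motive of a geometrically split variety satisfying the Rost nilpotence principle is tame, because a sum of Tate motives has a finite endomorphism ring on which $H$ is faithful. This applies to projective homogeneous varieties by \cite{CGM}. If $p\neq\car F$, every motive modulo homological equivalence is tame. The next lemma is standard, see \cite[\S2]{Kup}.

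\begin{lemma}\label{tame}
Every endomorphism of a tame motive has a power which is a projector. A tame motive is a finite direct sum of indecomposable motives, and an indecomposable tame motive is local.
\end{lemma}
\begin{proof}
Given $f$, choose $n\geq 1$ such that $H(f^n)$ is idempotent. For $j$ large, $0=(f^{2n}-f^n)^{p^j}=f^{2np^j}-f^{np^j}$. This proves the first assertion. A non-zero tame motive has a non-zero realization, so the decomposition exists by induction on $\dim H$. On an indecomposable tame motive, every endomorphism has a power equal to $0$ or $1$.
\end{proof}

Let $\chi$ be a surjective homomorphism from $\End(P)$ to a division ring $D$, and consider the pairing
$$\Hom(Q,P)\times\Hom(P,Q)\longrightarrow D,\qquad (c,a)\longmapsto\chi(ca).$$
Modulo its two kernels, this is a non-degenerate pairing between a left and a right $D$-vector space. Its \emph{rank} is the supremum of the integers $r$ for which there are $c_1,\dots,c_r$ and $a_1,\dots,a_r$ with $\chi(c_ia_j)=\delta_{ij}$. When finite, it is the dimension of both spaces.

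\begin{lemma}\label{rank}
If $P$ is local and $\chi=\chi_P$, the rank is $m(P,Q)$. If the image of $\End(P)$ in $\End_k(H_{b(P)}(P))$ is a local ring and $\chi$ is induced by its residue map, the rank is $m^+(P,Q)$. The same holds for $t(P)$ and $m^-(P,Q)$.
\end{lemma}
\begin{proof}
A square matrix over a local ring which reduces to the identity is invertible. So if $\chi(c_ia_j)=\delta_{ij}$, we may compose $c=(c_i):Q\to P^r$ with an endomorphism of $P^r$ to get $ca=1$ in the first case, and $H_{b(P)}(ca)=1$ in the second. The converse is clear. All these numbers are at most $\dim H(Q)$.
\end{proof}

\textbf{Lifting morphisms to the base field.} Let $Z$ be a geometrically integral variety. Borrowing a term from representation theory, we call a motive \emph{$Z$-projective} if it is a summand of $P\otimes M(Z)$ for some motive $P$. This property passes to summands, twists, duals and extensions of scalars. Part 1 of the next lemma is the analogue of Higman's criterion. Part 2 is an abstract form of the construction in \cite[Lemma 3]{DC} (see also \cite[\S3]{DT}), with a control of the error term which will be the key to theorem \ref{conv}.

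\begin{lemma}\label{lift}
Let $N$ be a $Z$-projective $F$-motive with $H(N)\neq0$, of bottom $b$ and top $t$. Let $M$ be an $F$-motive and $K/F$ an extension.
\begin{enumerate}
\item The morphism $1\otimes\varepsilon_Z:N\otimes M(Z)\to N$ has a section. Its kernel $N'$ satisfies $H_i(N')=0$ for $i\leq b$.
\item If $a:N_K\to M_K$ is $Z$-rational, there is $a':N\to M$ with $H_b(a')=H_b(a)$. If $Z_K$ has a zero-cycle of degree $1$, then moreover $H(a'_K-a)=H(g)$ for some $g:N_K\to M_K$ which factors through $N'_K$.
\item If $c:M_K\to N_K$ is such that $c^\dag$ is $Z$-rational, there is $c':M\to N$ with $H_t(c')=H_t(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $u:N\to P\otimes M(Z)$ have a retraction $v$. Then $s=(v\otimes 1)\circ(1_P\otimes\Delta_Z)\circ u$ satisfies $(1\otimes\varepsilon_Z)\circ s=vu=1$. By \eqref{H0}, $H_i(1\otimes\varepsilon_Z)$ is bijective for $i\leq b$.

2. Put $a'=\tilde a\circ s$. Let $z$ be a zero-cycle of degree $1$ on $Z_K$; for the first assertion we may enlarge $K$ so that it exists. Put $g=\tilde a_K\circ(s_K-1\otimes z)$. Then $H(g)=H(a'_K-a)$. The morphism $s_K-1\otimes z$ is killed by $1\otimes\varepsilon_Z$, so $g$ factors through $N'_K$. In particular $H_b(g)=0$.

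3. Apply 2 to $c^\dag:N_K^\dag\to M_K^\dag$.
\end{proof}

\begin{lemma}\label{ends}
Let $N$ be local and $Z$-projective, and let $K=F(Z)$. Then $\End(N)$ and $\End(N_K)$ have the same image in $\End_k(H_{b(N)}(N))$. This image is a local ring with residue ring $D(N)$. Hence $\chi_N$ extends to a homomorphism $\chi_N^+:\End(N_K)\to D(N)$ which factors through $H_{b(N)}$, and every projector of $N_K$ acts on $H_{b(N)}(N)$ as $0$ or $1$. The same holds in degree $t(N)$, with a homomorphism $\chi_N^-$.
\end{lemma}
\begin{proof}
The two images agree by lemmas \ref{spread} and \ref{lift} with $M=N$. They form a non-zero quotient of the local ring $\End(N)$.
\end{proof}

\begin{Rmk}\label{pm}
If $N$ is also tame, a complete decomposition of $N_K$ thus has exactly one upper term $N^+$ and one lower term $N^-$. They carry all of $H_{b(N)}(N)$ and $H_{t(N)}(N)$ respectively. By lemma \ref{rank}, $m^\pm(N_K,Q)=m^\pm(N^\pm,Q)=m(N^\pm,Q)$. So in the setting of \cite{DC}, the numbers $\delta^\pm$ are differences of ordinary multiplicities.
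\end{Rmk}

The multiplicity over the base field is the rank of a pairing between two spaces whose dimensions are read over the function field. In generically split situations, related descriptions of multiplicities are found in \cite{Zh} and \cite{PS}.

\begin{lemma}\label{pairing}
Keep the notation of lemma \ref{ends} and let $M$ be a motive. Let $S^+(N,M)$ be the quotient of $\Hom(N,M)$ by the morphisms $a$ such that $\chi^+_N(c\,a_K)=0$ for all $c:M_K\to N_K$. Let $S^-(N,M)$ be the quotient of $\Hom(M,N)$ by the morphisms $c$ such that $\chi^-_N(c_K\,a)=0$ for all $a:N_K\to M_K$. Then $S^\pm(N,M)$ is a $D(N)$-vector space of dimension $m^\pm(N_K,M_K)$, and $(c,a)\mapsto\chi_N(ca)$ induces a pairing
$$S^-(N,M)\times S^+(N,M)\longrightarrow D(N)$$
of rank $m(N,M)$.
\end{lemma}
\begin{proof}
By definition, $S^+(N,M)$ embeds into the quotient of $\Hom(N_K,M_K)$ by the kernel of the pairing attached to $\chi_N^+$. This quotient has dimension $m^+(N_K,M_K)$ by lemma \ref{rank}. The class of $a$ in it only depends on $H_{b(N)}(a)$, so the embedding is surjective by lemmas \ref{spread} and \ref{lift}. The case of $S^-$ is the same, using part 3 of lemma \ref{lift}. Both $\chi_N^+$ and $\chi_N^-$ extend $\chi_N$, so the pairing is well defined. Its rank is given by lemma \ref{rank}.
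\end{proof}

\textbf{Proof of the inequality.} From now on we omit extensions of scalars from the notation for morphisms.

\begin{proof}[Proof of Theorem \ref{main}]
Write $b=b(N)=b(O)$ and $t=t(N)=t(O)$, and put
$$r^\pm=m^\pm(N_{F(X)},M_{F(X)}),\qquad n^\pm=m^\pm(O_{E(X)},M_{E(X)}),\qquad \mu=m(O,N_E)\geq1.$$
The inequality $m(N,M)\leq m(O,M_E)$ is clear. The motive $N$ is $X$-projective and $O$ is $X_E$-projective. Lemma \ref{pairing}, applied over $E$, gives spaces $S^\pm=S^\pm(O,M_E)$ of dimensions $n^\pm$ and a pairing of rank $m(O,M_E)$ between them.

Choose $\iota_l:O\to N_E$ and $q_l:N_E\to O$ for $1\leq l\leq\mu$, with $q_h\iota_l=\delta_{hl}$. By definition of $r^+$ there are $a_j:N_{F(X)}\to M_{F(X)}$ and $c'_i:M_{F(X)}\to N_{F(X)}$, for $1\leq i,j\leq r^+$, with $H_b(c_i'a_j)=\delta_{ij}$. By lemmas \ref{spread} and \ref{lift} we may take the $a_j$ to be defined over $F$. Over $E(X)$ we have
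$$\chi_O^+(q_hc'_i\,a_j\iota_l)=\delta_{ij}\delta_{hl},$$
so the $\mu r^+$ morphisms $a_j\iota_l$ are linearly independent in $S^+$. In the same way, working in degree $t$, we find $c_1,\dots,c_{r^-}:M\to N$ over $F$ such that the $\mu r^-$ morphisms $q_hc_i$ are linearly independent in $S^-$. Hence $n^\pm\geq\mu r^\pm$, and $\delta^\pm=n^\pm-r^\pm\geq0$.

If $\mu\geq2$, then $\delta^\pm\geq n^\pm/2\geq m(O,M_E)/2$, and the inequality follows. Assume now $\mu=1$ and write $\iota=\iota_1$, $q=q_1$. Define
$$\varphi:\End(N)\longrightarrow D(O),\qquad f\longmapsto\chi_O(qf\iota).$$
For $f,g\in\End(N)$, the endomorphism $qf(1-\iota q)g\iota$ of $O$ factors through the complement of $O$ in $N_E$. It is not invertible, since $\mu=1$. So $\varphi$ is a ring homomorphism. If $f$ is not invertible, then $H(f^n)=0$ for some $n$, whence $\varphi(f)^n=\varphi(f^n)=0$ and $\varphi(f)=0$. Thus $\varphi$ induces an embedding $D(N)\to D(O)$. Such an embedding preserves the rank of matrices, so by lemma \ref{rank}
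$$\operatorname{rank}\big(\chi_O(qc_i\,a_j\iota)\big)_{i,j}=\operatorname{rank}\big(\chi_N(c_ia_j)\big)_{i,j}\leq m(N,M).$$
The first matrix is that of the pairing $S^-\times S^+\to D(O)$, restricted to subspaces of codimensions $\delta^-$ and $\delta^+$. Its rank is therefore at least $m(O,M_E)-\delta^--\delta^+$. This proves the inequality.

Finally assume \eqref{R}. Then every morphism between $N_{E(X)}$ and $M_{E(X)}$, in either direction, has the same realization as a morphism defined over $F(X)$. Choose $u_j:O_{E(X)}\to M_{E(X)}$ and $v_i:M_{E(X)}\to O_{E(X)}$, for $1\leq i,j\leq n^+$, with $H_b(v_iu_j)=\delta_{ij}$. Let $u'_j$ and $v'_i$ be morphisms over $F(X)$ with the same realizations as $u_jq_1$ and $\iota_1v_i$. Then $H_b(v'_iu'_j)=\delta_{ij}H_b(\iota_1q_1)$. If $n^+>0$, the non-zero idempotent $H_b(\iota_1q_1)$ thus lies in the local ring of lemma \ref{ends}, so it is the identity. Hence $r^+\geq n^+$ and $\delta^+=0$. The same argument in degree $t$ gives $\delta^-=0$.
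\end{proof}

The next lemma does not require $N$ to be local.

\begin{lemma}\label{desc}
Let $N,M$ be $F$-motives, $O$ a local outer summand of $N_E$, and $r=m(O,M_E)$. Put $b=b(N)$ and $t=t(N)$. Assume that every morphism $N_E\to M_E$ agrees on $H_b$, and every morphism $M_E\to N_E$ agrees on $H_t$, with a morphism defined over $F$. Then there are $a_1,\dots,a_r:N\to M$ and $c_1,\dots,c_r:M\to N$ such that $c_ia_j$ is not invertible for $i\neq j$, and neither $H_b(c_ia_i)$ nor $H_t(c_ia_i)$ is nilpotent.
\end{lemma}
\begin{proof}
Let $\mathcal I$ consist of the morphisms $g:P\to Q$ of $E$-motives such that $vgu$ is not invertible for any $u:O\to P$ and $v:Q\to O$. It is a two-sided ideal, because $\End(O)$ is a local ring. It contains every $g$ with $H_b(g)=0$ or $H_t(g)=0$, because $O$ is outer. Let $\iota:O\to N_E$ and $q:N_E\to O$ satisfy $q\iota=1$. Then $\mathcal I$ does not contain $\iota q$, hence contains no automorphism of $N_E$.

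Choose $u_j:O\to M_E$ and $v_i:M_E\to O$ with $v_iu_j=\delta_{ij}$. By assumption there are $a_j$ and $c_i$ over $F$ with $a_j\equiv u_jq$ and $c_i\equiv\iota v_i$ modulo $\mathcal I$. Then $(c_ia_j)^n\equiv\delta_{ij}\,\iota q$ for all $n\geq1$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
In each case one of $N$ and $M$ is tame. So the common indecomposable summand $O$ of $N_E$ and $M_E$ is local by lemma \ref{tame}. By \eqref{R} and lemma \ref{spread}, the morphisms between $N_E$ and $M_E$ and their duals are $X$-rational. By lemma \ref{lift}, the assumption of lemma \ref{desc} holds. We get $a:N\to M$ and $c:M\to N$ such that $f=ca$ is nilpotent neither on $H_{b(N)}(N)$ nor on $H_{t(N)}(N)$.

If $N$ is tame, a power of $f$ is a projector. If $M$ is tame, some $(ac)^n$ is a projector, and then so is $f^{2n}=c(ac)^{2n-1}a$. In both cases the image of the projector is an outer summand of $N$. It is also a summand of $M$, since the projector factors through $M$.
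\end{proof}

\begin{Rmk}\label{left}
We do not prove corollary \ref{cor1} for Chow motives when neither $N$ nor $M$ is tame, nor can we replace ``local'' by ``indecomposable with non-zero realization'' in theorems \ref{main} and \ref{conv}. The proofs give both statements if every endomorphism of a Chow motive with coefficients in $\FF$ has a power which is a projector. This would follow from the conjectural finiteness of Chow groups modulo $p$ over finitely generated fields.
\end{Rmk}

\textbf{Proof of the converse.} A summand which is not upper also occurs in an $F$-motive with a strictly greater bottom.

\begin{lemma}\label{push}
Let $N$ be local and $Z$-projective, and assume that $Z_E$ has a zero-cycle of degree $1$. Let $O$ be a local summand of $N_E$ given by a $Z$-rational projector. If $O$ is not upper, then it is a summand of $N'_E$, where $N'$ is as in lemma \ref{lift}.
\end{lemma}
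\begin{proof}
Write the projector as $e=\iota q$ with $q\iota=1_O$. Lemma \ref{lift} gives $f\in\End(N)$ and $g\in\End(N_E)$ factoring through $N'_E$, with $H(f-e)=H(g)$ and $H_{b(N)}(f)=H_{b(N)}(e)=0$. So $f$ is not invertible, and $1-f$ is. Put $h=q(1-f)^{-1}g\iota\in\End(O)$. Since $(f-e)\iota=-(1-f)\iota$, we have $H(h)=-1$. Hence $h$ is an automorphism of $O$, and it factors through $N'_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Let $\mathcal Z$ be the class of varieties $Z$ appearing in condition 3. By lemma \ref{spread}, every morphism over $E$ between two $F$-motives is $Z$-rational for some $Z\in\mathcal Z$, and we may take $Z=Z_0$ if $E=F(Z_0)$. It is clear that 2 implies 1.

Assume 1. For $Z\in\mathcal Z$, the motive $\FF$ is a summand of $M(Z)_E$. So $O$ is a summand of $(N\otimes M(Z))_E$, and $N$ is a summand of $N\otimes M(Z)$. Now choose $Z\in\mathcal Z$ such that the projector defining $O$ is $Z$-rational. If $O$ were not upper, it would be a summand of $N'_E$ by lemma \ref{push}. Then $N$ would be a summand of $N'$, which is impossible as $H_{b(N)}(N')=0$. So $O$ is upper. The pair $(N^\dag,O^\dag)$ also satisfies 1, so $O^\dag$ is upper and $O$ is lower. This proves 3.

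Assume 3. By lemma \ref{lift}, the assumption of lemma \ref{desc} holds for every $M$; if $E=F(Z_0)$, this only uses $Z=Z_0$. Let $r=m(O,M_E)$. Since $N$ is local, the $r\times r$ matrix $(\chi_N(c_ia_j))$ given by lemma \ref{desc} is diagonal with non-zero diagonal entries. So $m(N,M)\geq r$ by lemma \ref{rank}. The opposite inequality is clear, and 2 follows.
\end{proof}

\begin{Rmk}
Some restriction on the algebraic part of $E/F$ is needed in theorem \ref{conv}. Let $p$ be odd and $E/F$ separable quadratic, and take $N=\FF$, $O=N_E$. Condition 3 holds by a transfer argument. However $M(\Spec E)=\FF\oplus A$, where the indecomposable motive $A$ is isomorphic to $\FF$ over $E$ but not over $F$.
\end{Rmk}

\textbf{Upper and lower lifts.} Let $Z$ be geometrically integral. Let $\mathcal C$ be a class of tame $F$-motives which is stable under twists, direct summands and tensor product with $M(Z)$. If $Z$ is projective homogeneous, one can take the twisted summands of all projective homogeneous varieties. If $p\neq\car F$, one can take all motives modulo homological equivalence, for any $Z$.

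\begin{Thm}\label{green}
Let $E=F(Z)$ and let $O$ be an indecomposable summand of $M_E$ for some $M\in\mathcal C$. Up to isomorphism, $\mathcal C$ contains a unique indecomposable $Z$-projective motive $\mathcal U(O)$ such that $O$ is an upper summand of $\mathcal U(O)_E$, and a unique one $\mathcal L(O)$ such that $O$ is a lower summand of $\mathcal L(O)_E$. There is a motive $N$ for which $(N,O)$ satisfies the conditions of theorem \ref{conv} if and only if $\mathcal U(O)\simeq\mathcal L(O)$, and then $N\simeq\mathcal U(O)$.
\end{Thm}
\begin{proof}
The local motive $O$ is a summand of $(M\otimes M(Z))_E$, hence of $P_E$ for some indecomposable $Z$-projective $P\in\mathcal C$. Any such $P$ has $b(P)\leq b(O)$, so we may choose one with $b(P)$ maximal. If $O$ were not upper in $P_E$, lemma \ref{push} would allow us to replace $P$ by an indecomposable summand of $P'$, whose bottom is greater. This proves the existence of $\mathcal U(O)$.

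Let $P$ and $Q$ be two solutions, and put $b=b(O)$. Consider the composites $a:P_E\to O\to Q_E$ and $c:Q_E\to O\to P_E$. The projector $ca$ acts on $H_b(P)$ as the identity by lemma \ref{ends}. Part 2 of lemma \ref{lift}, applied to $P$ and to $Q$, gives $a'$ and $c'$ over $F$ with $H_b(c'a')=1$. So $c'a'$ is invertible and $P\simeq Q$. The assertions on $\mathcal L(O)$ follow by considering the duals of the motives in $\mathcal C$.

If $\mathcal U(O)\simeq\mathcal L(O)$, this motive satisfies condition 3 of theorem \ref{conv}, by part 1 of lemma \ref{lift}. Conversely, a motive $N$ satisfying condition 1 is a summand of both $\mathcal U(O)$ and $\mathcal L(O)$, hence is isomorphic to both.
\end{proof}

\section{Projective homogeneous varieties}\label{homog}

In this section $\FF=\FF_p$ and $X$ is a projective homogeneous variety under a semisimple group of inner type. Let $U(X)$ be the indecomposable upper summand of $M(X)$. We use two theorems of Karpenko. Every indecomposable summand of $M(X)$ is a twist of $U(X')$ for some projective homogeneous $X'$ \cite[Theorem 3.5]{Kup}. The top of $U(X)$ is $2\cd_p(X)$, where $\cd_p$ is the canonical $p$-dimension \cite[Theorem 5.1]{Kcd}. We write $\tau_i(M)=m(\FF[i],M)$.

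\begin{coroll}\label{cor2}
Put $d=\cd_p(X)$.
\begin{enumerate}
\item If $E/F$ is any extension with $\cd_p(X_E)=d$, then for every motive $M$
$$0\leq m(U(X_E),M_E)-m(U(X),M)\leq\delta_0+\delta_d,$$
where $\delta_i=\tau_i(M_{E(X)})-\tau_i(M_{F(X)})$.
\item Let $E=F(Z)$ with $Z$ geometrically integral. Then $m(U(X_E),M_E)=m(U(X),M)$ for all $M$ if and only if $\cd_p(X_E)=d$ and $Z_{F(X)}$ has a zero-cycle of degree prime to $p$.
\end{enumerate}
\end{coroll}
\begin{proof}
The motive $U(X_E)$ is an upper summand of $U(X)_E$, and it is outer if and only if $\cd_p(X_E)=d$. Note that $\FF$ is a summand of $U(X)_K$ whenever $X_K$ has a zero-cycle $z$ of degree $1$. Indeed, the projector $\pi$ of $U(X)$ is the identity on $H_0$, so $\varepsilon_X\pi z=1$. This applies to $K=F(X)$.

1. We have $U(X)^\dag\simeq U(X')[-d]$ for some $X'$. Over $F(X)$ this motive contains $\FF$, so $\FF$ is $X'_{F(X)}$-projective. By lemma \ref{lift}, $X'_{F(X)}$ has a zero-cycle of degree $1$. Hence $U(X')_{F(X)}$ contains $\FF$, and $U(X)_{F(X)}$ contains $\FF[d]$. In the notation of remark \ref{pm}, $U(X)^+=\FF$ and $U(X)^-=\FF[d]$. The same holds over $E$, so $\delta^+=\delta_0$ and $\delta^-=\delta_d$ in theorem \ref{main}.

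2. By theorem \ref{conv}, we have to show that $U(X)$ is $Z$-projective if and only if $Z_{F(X)}$ has a zero-cycle of degree $1$. If $U(X)$ is $Z$-projective, then $\FF$ is $Z_{F(X)}$-projective, and lemma \ref{lift} gives the zero-cycle. Conversely, by \eqref{gen} such a zero-cycle lifts to $\psi:M(X)\to M(Z)$ with $\varepsilon_Z\psi=\varepsilon_X$. Then $(1\otimes\psi)\circ\Delta_X$ is a section of $M(X)\otimes M(Z)\to M(X)$.
\end{proof}

Let $Y$ be homogeneous under a group $G$ of inner type. The numbers $\tau_i(M(Y)_K)$ only depend on the Tits $p$-index of $G_K$ (see \cite{CGM}, \cite{DQ}). Moreover $\tau_i$ is additive and does not decrease under field extensions. So in part 1 of corollary \ref{cor2}, the two multiplicities agree for every twisted summand $M$ of $M(Y)$ as soon as $G$ has the same Tits $p$-index over $F(X)$ and over $E(X)$.\\

\textbf{Sharpness of theorem \ref{main}.} Take $p=2$, $F=\mathbb R(u)$ and $E=\mathbb R(\sqrt u)$. Let $X$ and $Q$ be the quadrics of the forms $5\langle1\rangle$ and $5\langle1\rangle\perp\langle u\rangle$. Then $N=U(X)$ is the Rost motive of the Pfister form $8\langle1\rangle$, and $d=3$. This form is anisotropic over $E$, so $O=N_E$ is indecomposable. The quadric $Q_E$ is given by its neighbour $6\langle1\rangle$, so $M(Q)_E$ contains $O\oplus O[1]$ by \cite{Ro}.

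Over $\mathbb R(X)$ the form $8\langle1\rangle$ is hyperbolic, and $4\langle1\rangle$ is anisotropic by the Cassels--Pfister subform theorem. So the anisotropic part of the form of $Q$ is $3\langle-1\rangle\perp\langle u\rangle$ over $F(X)$, and $2\langle-1\rangle$ over $E(X)$. The Witt indices are $1$ and $2$. The Tate summands of $M(Q)$ are therefore
$$\FF,\ \FF[4]\ \text{ over }F(X),\qquad \FF,\ \FF[1],\ \FF[3],\ \FF[4]\ \text{ over }E(X).$$
As $N_{F(X)}=\FF\oplus\FF[3]$, neither $M(Q)$ nor $M(Q)[-1]$ contains $N$. For integers $n,x,y\geq0$, the motive
$$M=N^n\oplus (M(Q)[-1])^x\oplus M(Q)^y$$
thus satisfies $m(N,M)=n$, $(\delta^+,\delta^-)=(x,y)$ and $m(O,M_E)\geq n+x+y$. The upper bound of theorem \ref{main} is attained.\\

\textbf{Integral coefficients.} Going down fails for indecomposable integral motives. Let $A$ and $B$ be the division algebras over $F=\mathbb Q_2$ with invariants $1/8$ and $5/8$, and let $X$ and $Y$ be their Severi--Brauer varieties. Let $E$ be the function field of the anisotropic conic over $F$. Its Brauer class is $4[A]$, so $E(X)/F(X)$ is purely transcendental and $A_E\simeq B_E$. By the index reduction formula \cite{SV}, $A_E$ has index $\gcd(\operatorname{ind}A,\operatorname{ind}B)=8$.

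The integral motive of the Severi--Brauer variety of a division algebra is indecomposable \cite{K95}, and it determines the algebra up to isomorphism and passage to the opposite \cite[Criterion 7.1]{K00}. Hence $M(X)_E$ is indecomposable and isomorphic to $M(Y)_E$, and \eqref{R} holds. But $M(X)$ and $M(Y)$ are indecomposable and not isomorphic, so they have no common non-zero summand.

\end{document}
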